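\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{geometry}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Nbig}{N^{big}_{dg}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Fun}{Fun}

\title{\bf Stability of the dg-nerve by rotation of cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper we give a short proof of a theorem of G.~Faonte: the nerve of a pretriangulated dg-category $\D$ is a stable $\infty$-category, whose homotopy category is $H^0(\D)$ as a triangulated category. Both statements are read off from the sequences $Y\to \Cone(f)\to X[1]$. The axioms of stability are checked directly, without model structures, homotopy limits or a recognition criterion for stable $\infty$-categories. The proof works over any commutative ring.
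\end{abstract}

\tableofcontents

\section{Introduction}

Pretriangulated dg-categories go back to A.~I.~Bondal and M.~Kapranov \cite{BK}, and stable $\infty$-categories to J.~Lurie \cite{HA}. Each of these structures has a triangulated homotopy category. G.~Faonte \cite[\S 4.3]{Fa} showed that they are compatible: if $\D$ is pretriangulated, then its big dg-nerve $\Nbig(\D)$ is stable, and the triangulations of $H^0(\D)$ and $h(\Nbig(\D))$ agree.

Our proof rests on one observation. The sequence $X\to Y\to \Cone(f)$ composes to zero only up to homotopy, but its rotation
\[
Y\longrightarrow \Cone(f)\longrightarrow X[1]
\]
becomes a short exact sequence of complexes under both $\Hom(Z,-)$ and $\Hom(-,Z)$. It is therefore a fiber sequence and a cofiber sequence at the same time. Moreover every morphism is, up to isomorphism, the first arrow of one such sequence and the second arrow of another. This gives stability, and a map between two such sequences compares the triangulations.

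In Section 2 we recall what is needed about stable $\infty$-categories, and we obtain cofiber sequences in the nerve of a simplicial category by filling two open boxes. In Section 3 we apply this to the sequences above and prove the theorem.

We close by comparing with earlier work. The proof in \cite{Fa} computes homotopy fiber products of mapping spaces, using Reedy fibrant replacements and the Dold--Kan Quillen equivalence. M.~Ornaghi \cite{Or} extends the result to commutative rings and to $\mathcal{A}_\infty$-categories; see also D.~Joyce \cite{Jc}. The closest argument to ours is that of Lurie for chain complexes \cite[Prop.~1.3.2.10]{HA}, and G.~Kondyrev \cite[Prop.~3.6]{Ko} takes the same approach for pretriangulated dg-categories. One constructs finite colimits, shows that the suspension is an equivalence of $\infty$-categories, and invokes the criterion \cite[Cor.~1.4.2.27]{HA}. Lurie obtains the colimits from the general comparison of colimits with homotopy colimits \cite[Thm.~4.2.4.1]{HTT}. We use neither of these two theorems, and the suspension plays no part in our proof of stability.

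The ingredients themselves are known. That degreewise split maps give Kan fibrations of mapping spaces is taken from Lurie's argument. Describing triangles by degreewise split sequences is classical in the theory of Frobenius categories \cite{Hap}; see \cite{Ja} for their passage to stable $\infty$-categories by localization, after D.-C.~Cisinski. Proposition \ref{box} is a special case of \cite[Thm.~4.2.4.1]{HTT} (compare \cite{RV}), and we prove it by the box filling that J.-M.~Cordier and T.~Porter \cite{CP} used for inner horns. What we contribute is the shorter route through these ideas.

\section{Cofiber sequences in the nerve of a simplicial category}

\subsection{Stable $\infty$-categories}

Let $L$ be the nerve of the poset $o\leftarrow a\to b$, so that the join $L\star\Delta^0$ is $\Delta^1\times\Delta^1$. Let $\X$ be an $\infty$-category.

\begin{defi}[Initial objects and pushouts, {\cite[\S 4]{Jo}}]\label{po}
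An object of $\X$ is initial if, for $n\ge1$, every map $\partial\Delta^n\to\X$ having it as first vertex extends to $\Delta^n$. A square $E:L\star\Delta^0\to\X$ is a pushout if, for $n\ge 1$, every map $L\star\partial\Delta^n\to\X$ which restricts to $E$ on $L\star\{0\}$ extends to $L\star\Delta^n$. Final objects and pullbacks are defined dually.
\end{defi}

\begin{defi}[Stable $\infty$-category, {\cite[Def.~1.1.1.9]{HA}}]
A zero object is an object which is initial and final. A square
\begin{equation}\label{sq}
\begin{CD}
A @>{i}>> B\\
@VVV @VV{p}V\\
O @>>> C
\end{CD}
\end{equation}
with $O$ a zero object is a cofiber sequence (a cofiber of $i$) if it is a pushout, and a fiber sequence (a fiber of $p$) if it is a pullback. We call $\X$ stable if it has a zero object, all its morphisms have fibers and cofibers, and its fiber sequences are exactly its cofiber sequences.
\end{defi}

\begin{rem}\label{facts}
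We use two formal properties of pushouts, with their duals, and the construction of the triangulation of $h(\X)$. Two morphisms are called \emph{isomorphic} if they are so in the arrow category of $h(\X)$. They are then equivalent in $\Fun(\Delta^1,\X)$, because a commutative square in $h(\X)$ lifts to a square in $\X$.
\begin{itemize}
\item[(a)] \emph{Uniqueness} (\cite[\S\S 1.2.12--13]{HTT}, \cite[Rem.~1.1.1.7]{HA}). A square equivalent to a pushout is a pushout. If $E$ is a cofiber of $i$ and $u$ is isomorphic to $i$, then $u$ has a cofiber, and each of its cofibers is equivalent to $E$ as a square.

\item[(b)] \emph{Pasting} (\cite[Lemma 4.4.2.1]{HTT}). If the left square and the outer rectangle of a diagram $\Delta^1\times\Delta^2\to\X$ are pushouts, so is the right square.

\item[(c)] \emph{Triangles} (\cite[\S 1.1.2]{HA}). Let $\X$ be stable. A suspension square from $A$ to $W$ is a pushout with first vertex $A$, last vertex $W$ and zero objects at the other two corners. By the construction of the suspension $\Sigma$, it determines an isomorphism $\theta:W\to\Sigma A$ in $h(\X)$, natural in maps of suspension squares. The category $h(\X)$ is triangulated with shift $\Sigma$. Its distinguished triangles are the triples $(i,p,\theta w)$ coming from diagrams
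\[
\begin{CD}
A @>{i}>> B @>>> O'\\
@VVV @VV{p}V @VVV\\
O @>>> C @>{w}>> W
\end{CD}
\]
in which $O,O'$ are zero objects, both squares are pushouts, and $\theta$ is determined by the outer rectangle.
\end{itemize}
\end{rem}

\subsection{Cubes and cofiber sequences}

Let $\Sc$ be a simplicial category whose mapping spaces are Kan complexes. Its nerve $N(\Sc)$ has as $m$-simplices the simplicial functors $\mathcal{C}[\Delta^m]\to\Sc$. It is an $\infty$-category with homotopy category $\pi_0\Sc$ \cite[Prop.~1.1.5.10, \S 1.2.3]{HTT}.

The mapping space from $k$ to $l$ in $\mathcal{C}[\Delta^m]$ is the nerve of the poset of subsets of $\{k,\dots,l\}$ containing $k$ and $l$, and composition is union. This space is a cube, with one coordinate $t_v\in I=\Delta^1$ for each $k<v<l$, which records whether $v$ is in the subset. Hence, if $S$ is a simplicial subset of the nerve of a poset, a map $F:S\to N(\Sc)$ consists of an object $F(v)$ for each vertex and a cube
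\[
F_\tau: I^{\{v_1,\dots,v_{m-1}\}}\to \Map(F(v_0),F(v_m))
\]
for each simplex $\tau=(v_0<\dots<v_m)$ of $S$ with $m\ge1$, such that
\begin{equation}\label{faces}
F_\tau|_{t_v=0}=F_{\tau\setminus v},\qquad
F_\tau|_{t_v=1}=F_{\tau_{\ge v}}\circ F_{\tau_{\le v}}
\end{equation}
for every inner vertex $v$ of $\tau$. A strictly commutative diagram in $\Sc$ gives a diagram in $N(\Sc)$ with constant cubes. The description is symmetric under reversing the order, so $N(\Sc^{op})=N(\Sc)^{op}$.

Recall also \cite[\S I.4]{GJ} that Kan fibrations have the lifting property for anodyne inclusions, and that $(U'\times V)\cup(U\times V')\subseteq U\times V$ is anodyne whenever $U'\subseteq U$ is anodyne and $V'\subseteq V$ is arbitrary.

\begin{prop}\label{box}
Let $O$ be an object of $\Sc$ such that $\Map(O,Z)$ and $\Map(Z,O)$ are single points for all $Z$, and write $0$ for the morphisms factoring through $O$. Then $O$ is a zero object of $N(\Sc)$.

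Let moreover $i:A\to B$ and $p:B\to C$ satisfy $pi=0$. Suppose that, for every $Z$, the map $i^*:\Map(B,Z)\to\Map(A,Z)$ is a Kan fibration and $p^*$ is an isomorphism from $\Map(C,Z)$ onto its fiber over $0$. Then the strictly commutative square \eqref{sq} is a cofiber sequence in $N(\Sc)$.
\end{prop}

\begin{proof}
To fill a map from $\partial\Delta^n$ whose first or last vertex is $O$, we have to give one cube with values in a point. So $O$ is a zero object.

Let $F:L\star\partial\Delta^n\to N(\Sc)$ be as in Definition \ref{po}; it sends the vertices $a,b,o,0$ to $A,B,O,C$. Put $\omega=(0<\dots<n)$, $Z=F(n)$ and
\[
P=I^{\{1,\dots,n-1\}},\qquad Q=I\times P,\qquad R=(\{0\}\times P)\cup(I\times\partial P)\subseteq Q,
\]
the first coordinate of $Q$ being $t_0$. For $n=1$, $P$ is a point and $\partial P$ is empty.

The simplices on which $F$ is not yet defined are $\omega$, $o\omega$, $b\omega$, $a\omega$, $ab\omega$ and $ao\omega$. The cube of $o\omega$ takes values in a point. The cubes of $ab\omega$ and $ao\omega$ must restrict to that of $a\omega$ on $t_b=0$ and on $t_o=0$ respectively, so these three form a single map out of $L\times Q$. We are thus looking for
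\[
\alpha:L\times Q\to\Map(A,Z),\qquad \beta:Q\to\Map(B,Z),\qquad \gamma:P\to\Map(C,Z),
\]
where $\beta=F_{b\omega}$ and $\gamma=F_\omega$.

On the face $t_0=0$, and on the faces $t_v=0,1$ with $0<v<n$, the right-hand sides of \eqref{faces} involve only simplices of $L\star\partial\Delta^n$. They prescribe $\alpha$ on $L\times R$, $\beta$ on $R$ and $\gamma$ on $\partial P$. The remaining faces are $t_0=1$, $t_o=1$ and $t_b=1$, where \eqref{faces} reads
\begin{equation}\label{four}
\alpha|_{L\times\{1\}\times P}=0,\quad
\alpha|_{\{o\}\times Q}=0,\quad
\alpha|_{\{b\}\times Q}=i^*\beta,\quad
\beta|_{\{1\}\times P}=p^*\gamma.
\end{equation}
Since $F$ satisfies \eqref{faces}, the prescribed values agree where faces meet, and they satisfy \eqref{four} wherever they are defined.

With the first two equations, $\alpha$ is prescribed on $(L\times\partial Q)\cup(\{o\}\times Q)$. The inclusion $\{o\}\subseteq L$ is anodyne, being obtained by filling two one-dimensional horns. As $\Map(A,Z)$ is a Kan complex, $\alpha$ extends to $L\times Q$.

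Next, $R\subseteq Q$ is anodyne and $i^*$ is a Kan fibration. So $\beta$ extends to $Q$ as a lift of $\alpha|_{\{b\}\times Q}$, which is the third equation.

On $\{1\}\times P$ we now have $i^*\beta=0$, so there is a unique $\gamma$ satisfying the fourth equation. It has the prescribed values on $\partial P$ because $p^*$ is injective.
\end{proof}

\section{The nerve of a pretriangulated dg-category}

From now on $\D$ is a dg-category over a commutative ring, with differentials of degree $+1$ and complexes of morphisms $\Hom(X,Y)$. An \emph{arrow} of $\D$ is a closed morphism of degree $0$.

\subsection{The big dg-nerve}

Let $N_*(S)$ be the complex of normalized integral chains of a simplicial set $S$, with the $n$-chains in degree $-n$. For a complex $V$, let $\Gamma(V)$ be the simplicial set whose $n$-simplices are the maps of complexes $N_*(\Delta^n)\to V$. This is the Dold--Kan construction applied to the truncation of $V$, written $DK(\tau_{\ge0}(V^{op}))$ in \cite{Fa}. Maps $S\to\Gamma(V)$ are maps of complexes $N_*(S)\to V$. In particular the vertices of $\Gamma(V)$ are the $0$-cocycles, and $\pi_0\Gamma(V)=H^0(V)$.

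\begin{prop}\label{kan}
If $0\to U\to V\to W\to0$ is an exact sequence of complexes, then $\Gamma(V)\to\Gamma(W)$ is a Kan fibration whose fiber over $0$ is $\Gamma(U)$.
\end{prop}

\begin{proof}
Let $e$ be the top simplex of $\Delta^n$. The complex $N_*(\Delta^n)$ is the direct sum of $N_*(\Lambda^n_k)$ and the subcomplex with basis $e,de$. A filler of a horn in $\Gamma(V)$ is therefore an arbitrary choice of the image of $e$ in $V^{-n}$, and likewise for $W$. Fillers lift because $V^{-n}\to W^{-n}$ is onto. The fiber is $\Gamma(U)$ because $\Gamma$ preserves kernels.
\end{proof}

\begin{defi}[Big dg-nerve, {\cite[\S 1.3.1]{HA}, \cite[\S 3.3]{Fa}}]
The simplicial category $\D_\Delta$ has the objects of $\D$ and the mapping spaces $\Gamma(\Hom(X,Y))$, with composition induced by the Alexander--Whitney map. We set $\Nbig(\D)=N(\D_\Delta)$.
\end{defi}

About the composition we only need to know that composing with a vertex $f$ is $\Gamma$ applied to composing with the arrow $f$. The mapping spaces are Kan complexes, by Proposition \ref{kan} with $W=0$. So $\Nbig(\D)$ is an $\infty$-category and $h(\Nbig(\D))=H^0(\D)$.

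\subsection{Cones and their rotation}

A dg-category is pretriangulated \cite{BK} if the dg-module defined by each twisted complex is representable. We use only the following instances of this condition. There is an object $O$ representing the zero module, and there are objects $X[\pm1]$ representing $\Hom(-,X)[\pm1]$. For each arrow $f:X\to Y$ there is an object $\Cone(f)$ representing
\[
\Hom(-,Y)\oplus\Hom(-,X)[1],\qquad d(y,x)=(dy+fx,\,-dx).
\]
By the Yoneda lemma, the inclusion and the projection give arrows $j_f$ and $q_f$, which form a strictly commutative square
\[
E_f:\qquad
\begin{CD}
Y @>{j_f}>> \Cone(f)\\
@VVV @VV{q_f}V\\
O @>>> X[1].
\end{CD}
\]
If differentials are forgotten, $j_f$ and $q_f$ exhibit $\Cone(f)$ as a direct sum of $Y$ and $X[1]$. Thus for every $Z$ we have exact sequences of complexes
\begin{equation}\label{ses}
\begin{gathered}
0\to\Hom(X[1],Z)\to\Hom(\Cone(f),Z)\to\Hom(Y,Z)\to0,\\
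0\to\Hom(Z,Y)\to\Hom(Z,\Cone(f))\to\Hom(Z,X[1])\to0.
\end{gathered}
\end{equation}
Given $f':X'\to Y'$ and arrows $u,v$ with $vf=f'u$, the rule $(y,x)\mapsto(vy,ux)$ defines an arrow $c:\Cone(f)\to\Cone(f')$ with
\begin{equation}\label{nat}
c\,j_f=j_{f'}\,v,\qquad q_{f'}\,c=u[1]\,q_f,
\end{equation}
that is, a strict map of squares $E_f\to E_{f'}$.

The category $H^0(\D)$ is triangulated \cite{BK}. Its shift is $[1]$, and its distinguished triangles are those isomorphic to some $(f,j_f,q_f)$.

\begin{prop}\label{rot}
The triangles $T_f=(j_f,q_f,-f[1])$ are distinguished in $H^0(\D)$. Every morphism of $H^0(\D)$ is isomorphic to some $j_f$, and also to some $q_{f'}$.
\end{prop}

\begin{proof}
The first claim is the rotation axiom. Any rotation of a distinguished triangle is thus distinguished and isomorphic to some $T_f$. Rotating $(g,j_g,q_g)$ twice puts $-g[1]$ in second position, and rotating it three times puts $-g[1]$ in first position. Since $[1]$ is an equivalence, every morphism is isomorphic to some $-g[1]$.
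\end{proof}

\begin{rem}
The rotation axiom is checked exactly as for complexes. With $j=j_f$, the module represented by $\Cone(j)$ has differential $d(y,x,y')=(dy+fx+y',-dx,-dy')$. The arrows $r(y,x,y')=x$ and $s(x)=(0,x,-fx)$ satisfy $rs=1$, $rj_j=q_f$ and $q_js=-f[1]$, and $1-sr$ is the differential of $(y,x,y')\mapsto(0,0,y)$. Hence $T_f\cong(j,j_j,q_j)$.
\end{rem}

\subsection{Stability and comparison of the triangulations}

\begin{thm}[Faonte]\label{main}
If $\D$ is a pretriangulated dg-category, the $\infty$-category $\Nbig(\D)$ is stable. There is a natural isomorphism $[1]\cong\Sigma$ which makes the identification $H^0(\D)=h(\Nbig(\D))$ an equivalence of triangulated categories.
\end{thm}

\begin{proof}
\emph{Stability.} Since $1_O=0$, all complexes of morphisms from or to $O$ vanish. So $O$ is a zero object by Proposition \ref{box}. By \eqref{ses} and Proposition \ref{kan}, the square $E_f$ satisfies the hypothesis of Proposition \ref{box} both in $\D_\Delta$ and in its opposite. Hence $E_f$ is both a cofiber sequence and a fiber sequence.

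Any morphism $u$ is isomorphic to some $j_f$, by Proposition \ref{rot}. By Remark \ref{facts}(a), $u$ has a cofiber, and each of its cofibers is equivalent to $E_f$ and so is a fiber sequence. Dually, $u$ is isomorphic to some $q_{f'}$, so it has a fiber, and each of its fibers is a cofiber sequence. Thus $\Nbig(\D)$ is stable.

\emph{The shift.} The object $\Cone(1_Y)$ is isomorphic to $O$ in $H^0(\D)$, so it is a zero object. Therefore $E_{1_Y}$ is a suspension square, and it determines an isomorphism $\theta_Y:Y[1]\to\Sigma Y$. By \eqref{nat}, an arrow $u:Y\to Y'$ gives a map $E_{1_Y}\to E_{1_{Y'}}$ which is $u$ at the first vertex and $u[1]$ at the last. So $\theta$ is natural, by Remark \ref{facts}(c).

\emph{The triangles.} For an arrow $f:X\to Y$, apply \eqref{nat} with $u=f$ and $v=f'=1_Y$. We get a strictly commutative diagram
\[
\begin{CD}
Y @>{j_f}>> \Cone(f) @>{c}>> \Cone(1_Y)\\
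@VVV @VV{q_f}V @VV{q_{1_Y}}V\\
O @>>> X[1] @>{f[1]}>> Y[1]
\end{CD}
\]
whose left square is $E_f$ and whose outer rectangle is $E_{1_Y}$. By pasting, the right square is a pushout too. Hence $(j_f,q_f,\theta_Y\circ f[1])$ is distinguished in $h(\Nbig(\D))$. If we identify $[1]$ with $\Sigma$ by means of $-\theta$, this triangle becomes $T_f$.

We now have two triangulations of one category with the same shift. The additive structures agree as well, since addition is determined by direct sums. Both triangulations contain all the $T_f$. In a triangulated category a distinguished triangle is determined up to isomorphism by its first morphism, and every morphism is isomorphic to some $j_f$. So each triangulation consists exactly of the triangles isomorphic to some $T_f$, and they coincide.
\end{proof}

\begin{cor}
The conclusions of Theorem \ref{main} hold for the small dg-nerve $N^{sm}_{dg}(\D)$ of \cite[Constr.~1.3.1.6]{HA}. They also hold when $\D$ is pretriangulated only in the weaker sense that its embedding in its pretriangulated hull $\D'$ is a quasi-equivalence.
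\end{cor}

\begin{proof}
An equivalence of $\infty$-categories preserves stability and the induced triangulation. The big and small nerves of an arbitrary dg-category are equivalent by \cite[Prop.~1.3.1.17]{HA}, which gives the first claim. For the second, $\Nbig(\D)$ is a full subcategory of $\Nbig(\D')$ meeting every equivalence class of objects, so the inclusion is an equivalence. The triangulation of $H^0(\D)$ is by definition the one transported from $H^0(\D')$.
\end{proof}

\end{document}
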